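\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\Lapd{\Delta_{d_1,d_2}}
\renewcommand\Re{\operatorname{Re}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Bochner--Riesz means on the two-ended line]{Bochner--Riesz means on the two-ended line: a short proof by contour integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, He, Sikora and Yan determined the exact range of $L^p$-boundedness of Bochner--Riesz means on a weighted line with two ends of dimensions $d_1,d_2>2$. We give a short proof of their theorem, including all endpoint cases. Cauchy's formula expresses the means as an integral of the resolvent over a circle. A single bound for the modulus of the resolvent kernel then reduces sufficiency to the inequalities of Young and Hardy--Hilbert, and a single family of test functions gives both necessary conditions. The argument also yields the corresponding theorem for spectral projections. It works for all $d_1,d_2\ge1$, and so settles the low-dimensional case left open by those authors.
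\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Herz \cite{Herz} found the exponents $p$ for which the spectral projections of the Euclidean Laplacian are bounded on radial $L^p$ functions. The subject of this note is the analogous problem for two radial Laplacians, possibly of different dimensions, glued at radius one.

Fix $d_1,d_2\ge1$. We call $(-\infty,0]$ end $1$ and $[0,\infty)$ end $2$, and put
\[
w(x)=(1+|x|)^{d_j-1}\qquad\text{for $x$ on end $j$}.
\]
Let $\Lapd$ be the non-negative self-adjoint operator on $L^2(\R,w\,dx)$ given by the form $\int f'\overline{g'}\,w\,dx$ on $\{f: f,f'\in L^2(w\,dx)\}$. Thus $\Lapd f=-w^{-1}(wf')'$, with $f$ and $f'$ continuous at $0$. Moving each end outwards by one unit gives the operator of \cite{CHSY} on $(-\infty,-1]\cup[1,\infty)$.

This operator models the manifolds with ends of Grigor'yan and Saloff-Coste \cite{GS}. Its resolvent and Riesz transform were studied by Hassell and Sikora \cite{HS1D} for equal dimensions, and by Nix \cite{Nix} and He \cite{He} for unequal ones.

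The Bochner--Riesz means of order $\delta>0$ and the spectral projections are
\[
\sigma_R^\delta(\Lapd)=\Bigl(1-\frac{\Lapd}{R^2}\Bigr)_+^\delta,
\qquad
\sigma_R^0(\Lapd)=\mathbf 1_{[0,R)}\bigl(\sqrt{\Lapd}\bigr),\qquad R>0.
\]
We write $\|\cdot\|_{p\to p}$ for the operator norm on $L^p(w\,dx)$, computed on $L^2\cap L^p$, and set
\[
D=d_1\vee d_2,\qquad d=d_1\wedge d_2,\qquad \theta=\Bigl|\frac1p-\frac12\Bigr|.
\]
For $d_1,d_2>2$, the next two theorems are due to Chen, He, Sikora and Yan \cite[Theorems 1.1 and 1.2]{CHSY}. The first gives Herz's range for equal ends, and an analogue of Fefferman's ball multiplier theorem \cite{Fefferman} for unequal ends. The second is the main result.

\begin{theorem}\label{thm:proj}
Let $d_1,d_2\ge1$ and $1\le p\le\infty$. Then $\sup_{R>0}\|\sigma_R^0(\Lapd)\|_{p\to p}<\infty$ if and only if either $p=2$, or $d_1=d_2$ and $\theta<\frac1{2d}$.
\end{theorem}

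\begin{theorem}\label{thm:main}
Let $d_1,d_2\ge1$, $1\le p\le\infty$ and $\delta>0$. Then
\[
\sup_{R>0}\|\sigma_R^\delta(\Lapd)\|_{p\to p}<\infty
\]
if and only if
\begin{equation}\label{H}
\delta>D\theta-\tfrac12
\end{equation}
and
\begin{equation}\label{F}
\delta\ge(D-d)\theta .
\end{equation}
\end{theorem}

The case in which some $d_j$ lies in $[1,2]$ is Question Q1 of \cite{CHSY}.

\subsubsection*{The method and earlier work}
The only earlier proof we know is that of \cite{CHSY}. It integrates along the spectrum $[0,R]$, so that the decay of the kernel has to be extracted from oscillation. This requires separate arguments for $R\le1$ and $R>1$, cut-offs at several frequencies depending on $x$ and $y$, symbol estimates for remainders, and a uniform endpoint expansion. One part of the kernel is handled by quoting the radial Bochner--Riesz theorem.

We integrate over a circle instead. There the spectral parameter $\lambda$ has constant modulus $R$, and oscillation is replaced by the factor $e^{-|x-y|\Re\lambda}$. For $\delta>0$ it is then enough to take absolute values, and none of the tools just listed is needed. The main point is Proposition~\ref{prop:G}, a resolvent bound which has the same form at all energies and for all positions of $x$ and $y$. The only facts quoted in the proof of Theorem~\ref{thm:main}, beyond basic analysis, are the Bessel function formulae \eqref{ode}--\eqref{small}.

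Contour integration of the Green function is a classical method for eigenfunction expansions; see Titchmarsh \cite{Titchmarsh} and, for Riesz means, Stone \cite{Stone}. The closest recent work is that of He and Sikora \cite{HeS}, who use the same circle formula \cite[(2.2)]{HeS} for general self-adjoint operators. They pass from norm bounds of order $\alpha$ for the resolvent to Bochner--Riesz bounds of every order greater than $\alpha$. They also estimate the Green kernel of the one-ended Bessel operator \cite[Section 4]{HeS}. Taking norms under the integral would lose the case of equality in \eqref{F}, which is why we integrate the pointwise bound first. The formula for the resolvent and its splitting into $kk$ and $kl$ parts come from \cite{HS1D,Nix,He}. The idea of testing on one end and measuring on the other comes from \cite{CHSY}.

\subsection{Organisation of the paper}
Section~\ref{sec:pre} contains the bounds for the resolvent and for the kernel of the means. Sufficiency is proved in Section~\ref{sec:proj} for Theorem~\ref{thm:proj} and in Section~\ref{sec:BR} for Theorem~\ref{thm:main}. Section~\ref{sec:nec} proves necessity in both theorems. The proof of Theorem~\ref{thm:main} does not use Section~\ref{sec:proj}.

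By self-adjointness and duality, \emph{we assume from now on that $1\le p\le2$}. Thus $1/p=\frac12+\theta$ and $1/p'=\frac12-\theta$. Constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the dimensions, $p$ and $\delta$. Complex powers are principal.

\section{Preliminaries}\label{sec:pre}

\subsection{Asymptotics for the special functions}
Let $\HH=\{z\in\C:\Re z\ge0,\ z\ne0\}$. For a dimension $n\ge1$ put $\nu=n/2-1$ and $\alpha=(n-1)/2$, and define
\[
k(z)=z^{-\nu}K_\nu(z),\qquad l(z)=z^{-\nu}I_\nu(z),
\]
where $K_\nu$ and $I_\nu$ are the modified Bessel functions. We use the following standard facts \cite[\S\S10.25, 10.27--10.30, 10.40]{NIST}. We have $k'=-z^{-\nu}K_{\nu+1}$, and
\begin{equation}\label{ode}
(z^{n-1}f')'=z^{n-1}f\quad\text{for }f=k,l,\qquad kl'-k'l=z^{1-n}.
\end{equation}
For $z\in\HH$ with $|z|\ge1$,
\begin{equation}\label{large}
\begin{gathered}
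z^\alpha k(z)\ \text{ and }\ {-z^\alpha k'(z)}\ \text{ are both }\ \sqrt{\pi/2}\;e^{-z}\bigl(1+O(|z|^{-1})\bigr),\\
z^\alpha l(z)=(2\pi)^{-1/2}e^{z}\bigl(1+O(|z|^{-1})\bigr)+O(|e^{-z}|).
\end{gathered}
\end{equation}
As $z\to0$ in $\HH$, with positive constants $c,c'$,
\begin{equation}\label{small}
l(z)=O(1),\qquad -k'(z)\sim c'z^{1-n},\qquad
k(z)\sim c\begin{cases}z^{2-n},&n>2,\\ \log(1/z),&n=2,\\ 1,&n<2.\end{cases}
\end{equation}
Here $\sim$ means that the quotient tends to $1$.

\begin{lemma}\label{lem:k}
On $\HH$ we have $\Re(k'\overline{k})<0$. Moreover, there is a positive non-increasing function $\kappa$ such that, on $\HH$,
\begin{gather*}
|k(z)|\asymp\kappa(|z|)(1+|z|)^{-\alpha}|e^{-z}|,\qquad
|l(z)|\lesssim(1+|z|)^{-\alpha}|e^{z}|,\\
|k(z)|\lesssim|k'(z)|\asymp|z|^{1-n}(1+|z|)^{\alpha}|e^{-z}|.
\end{gather*}
\end{lemma}

\begin{proof}
Fix $z\in\HH$. For $r\ge1$ let $f(r)=k(zr)$ and
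\[
\Phi(r)=\Re\bigl(\bar z\,r^{n-1}f'(r)\overline{f(r)}\bigr)=|z|^2r^{n-1}\Re\bigl(k'(zr)\overline{k(zr)}\bigr).
\]
By \eqref{ode}, $\Phi'=(\Re z)\,r^{n-1}(|f'|^2+|zf|^2)\ge0$. Since $k'/k\to-1$ at infinity, $\Phi(r)<0$ for large $r$. Hence $\Phi(1)<0$, which is the first assertion. In particular, $k$ and $k'$ have no zeros in $\HH$.

The estimates now follow from \eqref{large} near infinity, from \eqref{small} near zero, and from compactness in between. We take $\kappa(t)=1$ for $t\ge1$, and for $t\le1$ we take $\kappa(t)=t^{2-n}$, $\log(e/t)$ or $1$ in the three cases of \eqref{small}.
\end{proof}

Write $k_j,l_j,\alpha_j$ for these objects when $n=d_j$, and put $m_j=-\lambda k_j'(\lambda)/k_j(\lambda)$.

\begin{lemma}\label{lem:m}
For $\lambda\in\HH$ we have $|m_1+m_2|\asymp|m_1|+|m_2|>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:k}, $\Re(m_j/\lambda)>0$. So $q=m_1/m_2$ is continuous on $\HH$ and never equals $-1$. By \eqref{large}, $q\to1$ at infinity. As $\lambda\to0$, \eqref{small} shows that $m_j$ is asymptotic to a positive multiple of $1$, $1/\log(1/\lambda)$ or $\lambda^{2-d_j}$. Thus $q$ tends to $0$, to $\infty$ or to a positive number. It follows that $|1+q|\gtrsim1$ on $\HH$, and therefore $|1+q|\asymp1+|q|$.
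\end{proof}

\subsection{Resolvent construction}
Let $\Re\lambda>0$. For $x$ on end $j$ define
\[
u_j(x)=\frac{k_j(\lambda(1+|x|))}{k_j(\lambda)},\qquad
v_j(x)=\lambda^{d_j-2}k_j(\lambda)\,l_j(\lambda(1+|x|)).
\]
Both functions solve $(wf')'=\lambda^2wf$ on that end. If a dot denotes differentiation in $|x|$, then
\begin{equation}\label{wr}
u_j(0)=1,\qquad \dot u_j(0)=-m_j,\qquad w\,(u_j\dot v_j-\dot u_jv_j)=1 .
\end{equation}
The kernel of $(\Lapd+\lambda^2)^{-1}$ with respect to $w\,dy$ is $G_\lambda=G_\lambda^{kk}+G_\lambda^{kl}$, where, for $x$ on end $\ell$ and $y$ on end $j$,
\begin{equation}\label{green}
\begin{aligned}
G^{kk}_\lambda(x,y)&=\Bigl(\frac1{m_1+m_2}-\mathbf 1_{\ell=j}\,v_j(0)\Bigr)u_\ell(x)u_j(y),\\
G^{kl}_\lambda(x,y)&=\mathbf 1_{\ell=j}\begin{cases}v_j(x)u_j(y),&|x|\le|y|,\\ u_j(x)v_j(y),&|x|\ge|y|.\end{cases}
\end{aligned}
\end{equation}
Indeed, for $y\ne0$ the function $G_\lambda(\cdot,y)$ is continuous, decays exponentially, and solves the equation away from $0$ and $y$. By \eqref{wr}, $w\,\partial_xG_\lambda$ jumps by $-1$ at $x=y$, and by $\bigl(-1+m_jv_j(0)+\dot v_j(0)\bigr)u_j(y)=0$ at $x=0$. These properties characterise the Green function. Both kernels in \eqref{green} are symmetric in $x$ and $y$.

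\begin{proposition}\label{prop:G}
Let $\eta=\Re\lambda>0$, $R=|\lambda|$ and $\tau=R/(1+R)$. For all $x,y\in\R$,
\begin{equation}\label{Gbound}
w(x)^{1/p}\,|G_\lambda(x,y)|\,w(y)^{1/p'}\lesssim\frac1R\Bigl(\frac{w(\tau x)}{w(\tau y)}\Bigr)^{\theta}e^{-\eta|x-y|}.
\end{equation}
The kernel $G^{kk}_\lambda$ satisfies the same bound with $|x|+|y|$ in place of $|x-y|$.
\end{proposition}

\begin{proof}
Put $h(x)=w(\tau x)^{1/2}$. The number $\tau$ is chosen so that, on end $j$,
\[
h(x)=\Bigl(\frac{1+R(1+|x|)}{1+R}\Bigr)^{\alpha_j}.
\]
With $z=\lambda(1+|x|)$ we have $|u_j/m_j|=|k_j(z)|/|\lambda k_j'(\lambda)|$ and $|m_jv_j|=R^{d_j-1}|k_j'(\lambda)l_j(z)|$. Hence Lemma~\ref{lem:k} gives
\begin{equation}\label{three}
|u_j(x)|\lesssim\frac{e^{-\eta|x|}}{h(x)},\qquad
|m_jv_j(x)|\lesssim\frac{e^{\eta|x|}}{h(x)},\qquad
\Bigl|\frac{u_j(x)}{m_j}\Bigr|\lesssim\frac{h(x)\,e^{-\eta|x|}}{R\,w(x)} .
\end{equation}
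The first bound uses the monotonicity of $\kappa$, and the third uses $|k_j(z)|\lesssim|k_j'(z)|$.

By Lemma~\ref{lem:m} and the second bound at $x=0$, the bracket in \eqref{green} is $O(1/|m_j|)$. Multiplying the first or second bound at $x$ by the third at $y$, we get
\begin{equation}\label{two}
|G^{kk}_\lambda(x,y)|\lesssim\frac{h(y)\,e^{-\eta(|x|+|y|)}}{R\,h(x)w(y)},\qquad
|G^{kl}_\lambda(x,y)|\lesssim\frac{h(y)\,e^{-\eta|x-y|}}{R\,h(x)w(y)},
\end{equation}
the former for all $x,y$ and the latter for $|x|\le|y|$. The latter extends to $|x|\ge|y|$ by symmetry, because $h(x)^2/w(x)=w(\tau x)/w(x)$ is non-increasing in $|x|$ on each end.

Now multiply the $1/p'$-th power of each inequality in \eqref{two} by the $1/p$-th power of the same inequality with $x$ and $y$ interchanged. Since $1/p-1/p'=2\theta$, this proves both assertions.
\end{proof}

\subsection{The kernel of the means}

\begin{proposition}\label{prop:S}
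Let $\delta\ge0$ and $R>0$. On bounded functions of compact support, $\sigma_R^\delta(\Lapd)$ is the integral operator whose kernel with respect to $w\,dy$ is
\begin{equation}\label{contour}
S_R^\delta(x,y)=\frac2\pi\Re\int_0^{\pi/2}(1-e^{2i\phi})^\delta\,\lambda^2G_\lambda(x,y)\,d\phi,\qquad \lambda=-iRe^{i\phi}.
\end{equation}
The kernel $T_R^\delta(x,y)=w(x)^{1/p}S_R^\delta(x,y)w(y)^{1/p'}$ satisfies
\begin{equation}\label{Tbound}
|T_R^\delta(x,y)|\lesssim\frac{R}{(1+R|x-y|)^{1+\delta}}\Bigl(\frac{w(\tau x)}{w(\tau y)}\Bigr)^\theta,\qquad\tau=\frac R{1+R}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\delta>0$. The function $(1-\zeta/R^2)^\delta$ is holomorphic for $|\zeta|<R^2$ and continuous up to the boundary. Parametrise the boundary by $\zeta=R^2e^{2i\phi}=-\lambda^2$. For $t\ge0$, $t\ne R^2$, Cauchy's formula gives
\[
\Bigl(1-\frac t{R^2}\Bigr)_+^\delta=\frac1\pi\int_0^\pi(1-e^{2i\phi})^\delta\frac{\lambda^2}{t+\lambda^2}\,d\phi .
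\]
Here $\Re\lambda=R\sin\phi$, so $|t+\lambda^2|\ge R\Re(\lambda+t/\lambda)\ge R^2\sin\phi$. The integrand is therefore bounded by $2^\delta(\sin\phi)^{\delta-1}$, uniformly in $t$. Thus the identity extends by continuity to $t=R^2$, and the spectral theorem allows us to replace $t$ by $\Lapd$.

By \eqref{Gbound}, $G_\lambda$ is locally bounded, uniformly in $\phi$, so Fubini's theorem applies. The substitution $\phi\mapsto\pi-\phi$ conjugates the integrand, and \eqref{contour} follows. As $\delta\downarrow0$, the operators converge strongly to $\sigma_R^0(\Lapd)$ and the kernels converge locally uniformly. Hence \eqref{contour} also holds for $\delta=0$.

Finally, \eqref{Tbound} follows from \eqref{Gbound} and the elementary estimate
\begin{equation}\label{laplace}
\int_0^{\pi/2}\phi^\delta e^{-A\sin\phi}\,d\phi\lesssim(1+A)^{-1-\delta},\qquad A\ge0,
\end{equation}
applied with $A=R|x-y|$.
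\end{proof}

The map $f\mapsto w^{1/p}f$ is an isometry of $L^p(w\,dx)$ onto $L^p(dx)$. So $\|\sigma_R^\delta(\Lapd)\|_{p\to p}$ is the norm of the integral operator with kernel $T_R^\delta$ on the unweighted space $L^p(\R)$. We work in this space from now on.

\subsection{The Hardy--Hilbert inequality}
The following is a special case of \cite[Theorem 319]{HLP}.

\begin{lemma}\label{lem:HH}
If $-1/p<b<1/p'$, then the kernel $(r/s)^b/(r+s)$ defines a bounded operator on $L^p(0,\infty)$.
\end{lemma}

\begin{proof}
The operator maps $f$ to $\int_0^\infty f(rt)\,t^{-b}(1+t)^{-1}dt$. By Minkowski's inequality its norm is at most $\int_0^\infty t^{-b-1/p}(1+t)^{-1}dt<\infty$. This includes the case $p=1$.
\end{proof}

\part{Positive estimates}

\section{\texorpdfstring{$L^p$}{Lp} boundedness of the spectral projections}\label{sec:proj}

At order zero the majorant in \eqref{Tbound} is not enough. As in Herz's method, we subtract a kernel built from the Hilbert transform and apply Lemma~\ref{lem:HH} to the difference.

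\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:proj}]
The case $p=2$ is trivial. Let $d_1=d_2=d$ and $\theta<\frac1{2d}$. Then $p>1$, and $b=(d-1)\theta$ lies in $[0,1/p')$. By the theorem of M.~Riesz \cite{Riesz}, the Hilbert transform is bounded on $L^p(\R)$. Hence so is convolution with $P_R(t)=\sin(Rt)/(\pi t)$, uniformly in $R$. By Lemma~\ref{lem:HH} it suffices to show that
\begin{equation}\label{dirichlet}
|T_R^0(x,y)-P_R(x-y)|\lesssim\frac{1+|x/y|^b}{|x|+|y|}.
\end{equation}
By \eqref{Tbound}, each term on the left is $O\bigl((1+|x/y|^b)\min(R,|x-y|^{-1})\bigr)$. This proves \eqref{dirichlet} unless
\[
R(|x|+|y|)\ge4\qquad\text{and}\qquad|x-y|\le\tfrac12(|x|+|y|).
\]
In that case $x$ and $y$ lie on the same end, $|x|\asymp|y|$, and $|x|,|y|\ge1/R$. Apply \eqref{large} to $G^{kl}_\lambda$, and Proposition~\ref{prop:G} with $p=2$ to $G^{kk}_\lambda$. For $|\lambda|=R$ this gives
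\[
\sqrt{w(x)w(y)}\,G_\lambda(x,y)=\frac{e^{-\lambda|x-y|}}{2\lambda}+O\Bigl(\frac1{R^2|x|}+\frac{e^{-|x|\Re\lambda}}R\Bigr).
\]
Insert this in \eqref{contour}. The main term contributes $\frac1{2\pi i}\int_{-iR}^{iR}e^{-\lambda|x-y|}d\lambda=P_R(x-y)$, and the error contributes $O(1/|x|)$ by \eqref{laplace}. Therefore
\[
T_R^0(x,y)=\Bigl(\frac{1+|x|}{1+|y|}\Bigr)^b\bigl(P_R(x-y)+O(1/|x|)\bigr).
\]
The first factor is $1+O(|x-y|/|x|)$, and $|P_R(x-y)|\le|x-y|^{-1}$. This proves \eqref{dirichlet}.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp} boundedness of the Bochner--Riesz means}\label{sec:BR}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Replacing a kernel $H(x,y)$ by $\tau^{-1}H(x/\tau,y/\tau)$ does not change its operator norm on $L^p(\R)$. By \eqref{Tbound}, it therefore suffices to bound the operator with kernel
\[
M(x,y)=\frac{\rho}{(1+\rho|x-y|)^{1+\delta}}\Bigl(\frac{w(x)}{w(y)}\Bigr)^\theta,
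\]
uniformly in $\rho=R/\tau=1+R\ge1$. Write $r=1+|x|$ and $s=1+|y|$.

Suppose that $|x-y|\le(r+s)/2$. Then $r\asymp s$, and $r+s\le4$ if $x$ and $y$ lie on different ends. So $w(x)\asymp w(y)$. Since $\delta>0$, Young's inequality bounds this part of $M$, uniformly in $\rho$.

Suppose that $|x-y|>(r+s)/2$, and put $b=\max\bigl((D-1)\theta-\delta,-\frac14\bigr)$. Condition \eqref{F} gives $b\le(d-1)\theta$. Since $\rho,r,s\ge1$, we obtain
\[
M(x,y)\lesssim\frac{r^{(D-1)\theta}s^{-(d-1)\theta}}{(r+s)^{1+\delta}}\le\frac{(r/s)^b}{r+s}.
\]
Condition \eqref{H} gives $b<\frac12-\theta=1/p'$, and clearly $b>-1/p$. Lemma~\ref{lem:HH}, applied to each of the four pairs of ends, bounds this part of $M$.
\end{proof}

\part{Sharpness}

\section{One counterexample for both conditions}\label{sec:nec}

\begin{proposition}\label{prop:nec}
Let $\delta\ge0$. If $\sigma_1^\delta(\Lapd)$ is bounded on $L^p(w\,dx)$, then \eqref{H} and \eqref{F} hold.
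\end{proposition}

\begin{proof}
By reflection we may assume that $d_1=d$ and $d_2=D$. Take $x=r-1$ on end $2$ and $y=1-s$ on end $1$, and put $t=r+s$. Below, $o(1)$ refers to the limit $\min(r,s)\to\infty$.

Let $\lambda=-ie^{i\phi}$. By \eqref{green} and \eqref{large}, uniformly for $0<\phi\le\pi/2$,
\[
\sqrt{w(x)w(y)}\,\lambda^2G_\lambda(x,y)=e^{-\lambda t}\bigl(a(\phi)+o(1)\bigr),\qquad
a(\phi)=\frac{\pi\,\lambda^{2-\alpha_1-\alpha_2}}{2k_1(\lambda)k_2(\lambda)(m_1+m_2)}.
\]
By Lemmas~\ref{lem:k} and~\ref{lem:m}, $a$ is continuous and non-zero on $[0,\pi/2]$. Substituting $\phi=\xi/t$ in \eqref{contour}, we find that $t^{1+\delta}\sqrt{w(x)w(y)}\,S_1^\delta(x,y)$ equals
\[
\frac2\pi\Re\Bigl[e^{it}\int_0^{\pi t/2}t^\delta(1-e^{2i\xi/t})^\delta\,e^{it(e^{i\xi/t}-1)}\bigl(a(\xi/t)+o(1)\bigr)\,d\xi\Bigr].
\]
The integrand is $O(\xi^\delta e^{-2\xi/\pi})$ and tends to $(-2i\xi)^\delta e^{-\xi}a(0)$. By dominated convergence the integral tends to $(-2i)^\delta\Gamma(1+\delta)a(0)\ne0$. Hence there are $c>0$ and $\beta\in\R$ such that
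\[
(r+s)^{1+\delta}\sqrt{w(x)w(y)}\,S_1^\delta(x,y)=c\cos(r+s-2\beta)+o(1).
\]
Let $\Omega=\{r\ge r_0:\operatorname{dist}(r-\beta,2\pi\mathbb Z)\le\pi/6\}$. For $r,s\in\Omega$ the cosine is at least $\frac12$. So, if $r_0$ is large enough,
\[
T_1^\delta(x,y)\gtrsim\frac{r^{(D-1)\theta}s^{-(d-1)\theta}}{(r+s)^{1+\delta}},\qquad r,s\in\Omega.
\]

For large $N$, apply $T_1^\delta$ to the indicator function of $\{1-s:s\in\Omega\cap[N,2N]\}$, a set of measure $\asymp N$. Measure the result on the points $x=r-1$ with $r\in\Omega$ and $r\ge N$. Boundedness on $L^p(\R)$ gives
\[
N^{1-(d-1)\theta}\Bigl(\int_{\Omega\cap[N,\infty)}r^{p((D-1)\theta-1-\delta)}\,dr\Bigr)^{1/p}\lesssim N^{1/p}.
\]
The set $\Omega$ is periodic beyond $r_0$, so the integral is finite only if $(D-1)\theta-1-\delta<-1/p$. This is \eqref{H}. The left side is then comparable to $N^{(D-d)\theta-\delta+1/p}$, and letting $N\to\infty$ gives \eqref{F}.
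\end{proof}

For $\delta>0$, Proposition~\ref{prop:nec} completes the proof of Theorem~\ref{thm:main}. For $\delta=0$, conditions \eqref{H} and \eqref{F} say that $\theta<\frac1{2D}$ and $(D-d)\theta=0$. This completes the proof of Theorem~\ref{thm:proj}.

\section{Open problems}

We have not addressed Questions Q2--Q4 of \cite{CHSY}, on manifolds with ends, inverse-square potentials and sharp H\"ormander-type multipliers. The contour formula is available for any non-negative self-adjoint operator, so for inverse-square potentials it is natural to look for a substitute for \eqref{three}. Manifolds will require further ideas: already on $\R^n$, taking the absolute value of the Bochner--Riesz kernel gives boundedness only for $\delta>(n-1)/2$.

\end{document}
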